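\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ts}{\theta_\ast}

\title{Distributed Statistical Estimation in One Round:\\
Minimax Rates and the Largest Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how finely a sample can be divided in divide-and-conquer
M-estimation. Each of $k$ machines holds $n=N/k$ observations and sends one
message, and a fraction $\alpha$ of the messages is corrupted. For strongly
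convex problems in $\R^d$ whose gradient has $s$ derivatives with finite
variance, the minimax error at confidence $1-e^{-t}$ is of order
\[
\sqrt{(d+t)/N}+\sqrt{\alpha/n}+(d/n)^{s/2}.
\]
The upper bound needs one vector per machine. The lower bound holds for all
protocols that send up to $e^d$ bits in total. The accuracy of the full sample
can therefore be kept with about $(N/d)^{1-1/s}$ machines and no more. For
infinitely smooth problems such as logistic regression, we obtain asymptotic
efficiency with $k=o(N/(d\log^2N))$ machines. Beyond $N/d$ machines, even
Gaussian linear regression requires messages whose length is proportional to the
size of the raw data.
\end{abstract}

\section{Introduction.}

A sample that is too large for one computer is commonly analyzed by splitting it.
Every machine summarizes its share, and a server merges the summaries. The
machines never have to exchange information, and a suitable merging rule protects
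the result against heavy tails and faulty machines, as Minsker and Strawn \cite{MS}
emphasized. The weakness of the scheme is that merging reduces the variance of the
local estimators but leaves their bias in place. For this reason most guarantees
stop when the number of machines reaches the square root of the sample size.

Is this limit a property of the estimation problem, or only of the estimators that
have been tried? We show that the answer depends on smoothness. Under the usual
assumption of a Lipschitz Hessian, the limit is real in high dimensions: no choice
of messages and no merging rule can overcome it. For smoother losses it can be
moved by an amount that we determine exactly. For logistic regression it is enough
that each machine has slightly more observations than there are parameters.

\subsection{Background and related work.}

Let $X_1,\dots,X_N$ be i.i.d.\ with unknown distribution $P$, and let them be
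divided into groups $G_1,\dots,G_k$ of size $n=N/k$. A known function
$\psi(\theta,x)\in\R^d$ defines the parameter $\ts\in\R^d$ through
\[
F(\ts)=0,\qquad F(\theta):=\E\,\psi(\theta,X).
\]
In M-estimation $\psi$ is the gradient of the loss. A \emph{one-round protocol
with $B$ bits} consists of messages $Y_j=f_j(G_j,U)\in\{0,1\}^B$ and an output
$\widehat\theta=f(Y_1,\dots,Y_k,U)$, where $U$ is shared randomness independent of
the data. Under \emph{$\alpha$-corruption}, an adversary who sees the data and $U$
replaces at most $\alpha k$ of the messages.

Zhang, Duchi and Wainwright \cite{ZDW} proved that in fixed dimension the average
of local M-estimators has mean squared error $O(N^{-1}+n^{-2})$. This allows
$k\lesssim\sqrt N$; see also \cite{RN,Battey}. With one more derivative, their
subsampling correction allows $k\lesssim N^{2/3}$. Minsker and Strawn \cite{MS}
showed that the median of local maximum likelihood estimators deviates by
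$O(\sqrt{t/N}+1/n)$, where the second term comes from the rate of normal
approximation. The same term appears in the Byzantine-robust guarantees of Yin et
al.\ \cite{Yin}. The recent dimension-free Berry--Esseen theorem \cite{Ling}
improves the multivariate inequality used in \cite{MS}, but not its order in $n$.
More machines can be used if several rounds of communication are allowed
\cite{JLY,FGW}, or in problems with special algebraic structure, such as
exponential families \cite{LI} and least squares \cite{DM}.

The standard lower bounds \cite{ZDJW,Brav,BHO} show that about $d$ bits per machine
are needed, and do not restrict $k$. A one-round bound of order $d^2$ bits is known
for minimizing a sum of worst-case quadratic functions \cite{AS}. The work closest
to ours is that of Salehkaleybar, Sharifnassab and Golestani \cite{SSG}. For convex
losses with Lipschitz gradients in fixed dimension, they found the one-round error
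to be essentially $n^{-1/2}(kB)^{-1/\max(d,2)}$. Their result corresponds to $s=1$
below. It does not cover the smoother losses for which averaging is useful.

\subsection{Organization of the paper.}

Section \ref{sec:main} states the minimax rate. Section \ref{sec:upper} describes
the local estimator, two merging procedures and examples. Lower bounds are
presented in section \ref{sec:lower}, and the proofs are collected in section
\ref{sec:proofs}.

\subsection{Notation.}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a
linear or multilinear map, and $\|\cdot\|_{\rm F}$ for the Frobenius norm. The
symbol $D^j$ denotes the $j$-th derivative in $\theta$, viewed as a $j$-linear map.
Let $\Theta=\{\theta\in\R^d:|\theta|\le2\}$. The constants $c,C,C_0,\dots$ depend
only on the number $K$ in assumption \ref{ass}, and $c,C$ may change from line to
line. Dependence on $s$ is shown by a subscript. We ignore rounding of block sizes,
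which affects only constants.

\subsection{Main results.}\label{sec:main}

Let $s\in\{2,3,\dots,\infty\}$ and $K\ge4$.

\begin{assumption}\label{ass}
The map $\psi(\cdot,x)$ is $s$ times continuously differentiable on $\Theta$ for
each $x$, and:
\begin{enumerate}
\item[(a)] $F(\ts)=0$ for some $|\ts|\le1$, and $\ip{v}{DF(\theta)v}\ge|v|^2/K$ for
all $\theta\in\Theta$ and $v\in\R^d$;
\item[(b)] for all integers $0\le j\le s$, all $\theta\in\Theta$ and all unit
vectors $u,v_1,\dots,v_j$,
\[
\Big(\E\ip{u}{D^j\psi(\theta,X)[v_1,\dots,v_j]}^2\Big)^{1/2}\le K^{j+1}(j!)^{3/2}.
\]
\end{enumerate}
\end{assumption}

Condition (b) involves only second moments of scalar quantities, so heavy tails are
allowed. It justifies differentiation under the expectation. The growth in $j$
matters only for $s=\infty$, where it is chosen to accommodate sub-Gaussian
covariates. The case $s=2$ corresponds to a loss with Lipschitz Hessian.

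Let $\mathfrak R$ be the infimum of the numbers $\varrho$ with the following
property. For every sample space and every $\psi$, there is a one-round protocol
with $B$ bits such that $\mathbb P(|\widehat\theta-\ts|>\varrho)\le e^{-t}$ for all
$P$ satisfying assumption \ref{ass} and all $\alpha$-corruptions.

\begin{theorem}\label{th:main}
Let $s<\infty$, $t\ge2$, $\alpha+t/k\le c$ and $Cd\log N\le B\le e^d/k$. Then, up to
factors that depend only on $s$ and $K$,
\[
\mathfrak R\asymp\min\left\{1,\ \sqrt{\frac{d+t}{N}}+\sqrt{\frac{\alpha}{n}}
+\Big(\frac dn\Big)^{s/2}\right\}.
\]
\end{theorem}
\begin{proof}See section \ref{pf:main}.\end{proof}

The last term is the price of having only one round. It does not decrease with the
number of machines, and it is at most of order $\sqrt{d/N}$ exactly when
$k\lesssim(N/d)^{1-1/s}$. The thresholds $N^{1/2}$ and $N^{2/3}$ of \cite{ZDW} are
the first two members of this family. Together with the results below, we obtain
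the following limits for keeping the accuracy of the full sample.
\begin{center}
\begin{tabular}{l|c|c}
smoothness & attainable if & impossible if\\\hline
$s<\infty$ & $k\lesssim(N/d)^{1-1/s}$ & $k\gg(N/d)^{1-1/s}$ and $kB\le e^d$\\
$s=\infty$ & $k\lesssim N/(d\log^2N)$ & $k\gg N/d$ and $B\ll nd$
\end{tabular}
\end{center}
The factor $\log^2N$ in the second row remains open.

Several ingredients come from earlier work. Removing bias by estimating the terms
of a Taylor expansion from independent subsamples is the idea behind higher-order
influence functions \cite{Robins} and the estimation of smooth functionals
\cite{Nem,KZ,KL,CK}, where the rate $(d/n)^{s/2}$ also occurs. Neumann series with
independent factors are used in \cite{ABH}, and the rule that selects our pilot
estimator goes back to \cite{NY}. The difficulty here is that $\ts$ depends on the
whole function $F$, whose empirical derivatives need not be close to their
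expectations in operator norm when $n$ is near $d$. We avoid operator-norm
convergence by working with a seminorm that is submultiplicative for independent
factors (Lemma \ref{lem:norm}). Our first lower bound combines bump functions, as
in \cite{Nem,SSG}, with a sampling argument in the spirit of Katz and Trevisan
\cite{KT}. The second uses the van Trees inequality \cite{GL} and the bound on the
information in a quantized Gaussian vector from \cite{BHO}.

\section{Upper bounds.}\label{sec:upper}

\subsection{A local estimator with small bias.}\label{sec:local}

Fix an integer order $2\le q\le s$ and an integer $m\le n/2$, and set
\[
\lambda=\frac{m}{q^2d},\qquad \eta=K^{-5},\qquad \tau=\lceil2K^6q\log\lambda\rceil .
\]
We assume that $\lambda\ge C_0$ for a sufficiently large $C_0$. A machine divides
its observations into a main block $I_0$ of size $n-m$ and three parts $I_1,I_2,I_3$
of size $m/3$.

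\smallskip\noindent\emph{Pilot.}
Split $I_1$ into $4q$ equal pieces. On each piece run
\begin{equation}\label{eq:sgd}
\vartheta_1=0,\qquad
\vartheta_{l+1}=\Pi_\Theta\Big(\vartheta_l-\frac Kl\,\psi(\vartheta_l,X_l)\Big),
\end{equation}
where $\Pi_\Theta$ is the projection onto $\Theta$ and $X_1,X_2,\dots$ are the
observations in the piece. Among the $4q$ final iterates, let $\theta_0$ be the
center of the smallest ball that contains more than half of them.

\smallskip\noindent\emph{Derivatives and inverse.}
For a set $I$ of observations, let
\[
\widehat T_j(I)=\frac1{j!\,|I|}\sum_{X\in I}D^j\psi(\theta_0,X).
\]
To estimate $DF(\theta_0)^{-1}$, split $I$ into $\tau$ equal batches
$J_1,\dots,J_\tau$ and put
\[
\widehat R(I)=\eta\sum_{l=0}^{\tau-1}
\big(\Id-\eta\widehat T_1(J_l)\big)\cdots\big(\Id-\eta\widehat T_1(J_1)\big),
\]
where the term with $l=0$ is the identity.

\smallskip\noindent\emph{Corrections.}
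Split $I_3$ into $2q$ equal blocks. For $1\le i<q$ we define a vector
$\widehat\Delta_i$ from any $2i-1$ consecutive blocks. Let $I'$ and $I''$ be the two
halves of the first of these blocks. Set
$\widehat\Delta_1=-\widehat R(I')\widehat T_0(I'')$ and, for $i\ge2$,
\begin{equation}\label{eq:rec}
\widehat\Delta_i=-\widehat R(I')\sum_{j=2}^{i}\ \sum_{i_1+\dots+i_j=i}
\widehat T_j(I'')\big[\widehat\Delta_{i_1},\dots,\widehat\Delta_{i_j}\big].
\end{equation}
The inner sum runs over positive integers. In each term, the $j$ arguments are
computed from successive disjoint runs of the remaining $2i-2$ blocks. This is
possible because they need $2i-j$ blocks in all. Different terms reuse the same
blocks.

\smallskip
The local estimator is
\begin{equation}\label{eq:local}
\bar\theta=\theta_0-\widehat R(I_2)\widehat T_0(I_0)+\sum_{i=2}^{q-1}\widehat\Delta_i,
\end{equation}
where each $\widehat\Delta_i$ uses the first $2i-1$ blocks. It requires
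$O(q^22^qn)$ evaluations of directional derivatives of $\psi$. This number is
polynomial in $N$ when $q=O(\log N)$, and larger orders are never needed.

Let $H_\ast=DF(\ts)$, and define the linear term and its covariance by
\[
L(I)=-\frac1{|I|}\sum_{X\in I}H_\ast^{-1}\psi(\ts,X),\qquad
\Sigma_\ast=\Cov\big(H_\ast^{-1}\psi(\ts,X)\big).
\]
Note that $\|\Sigma_\ast\|\le K^4$.

\begin{theorem}\label{th:local}
Under assumption \ref{ass}, $\bar\theta-\ts=L(I_0)+\xi+\zeta$, where
\[
\E\xi=0,\qquad\|\Cov\,\xi\|\le\frac{C\log\lambda}{\lambda\,m},\qquad
\big(\E|\zeta|^2\big)^{1/2}\le\Big(\frac C\lambda\Big)^{q/2}.
\]
\end{theorem}
\begin{proof}See section \ref{pf:local}.\end{proof}

\subsection{Merging by averaging.}

Let $\bar\theta_j$ be the estimator \eqref{eq:local} computed from $G_j$, and let
$\widehat\theta=\frac1k\sum_j\bar\theta_j$. Write $L_N$ for the linear term of the
whole sample. It has covariance $\Sigma_\ast/N$, and it is the first-order error of
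the centralized M-estimator in the classical theory.

\begin{corollary}\label{cor:eff}
Fix $s$ and $K$, and let $N\to\infty$, with $d$, $k$, $\psi$ and $P$ allowed to
depend on $N$. For a suitable choice of $q$ and $m$, the following hold.
\begin{enumerate}
\item[(i)] If $s<\infty$ and $k=o\big((N/d)^{1-1/s}\big)$, then
$\E|\widehat\theta-\ts-L_N|^2=o(d/N)$.
\item[(ii)] If $s=\infty$ and $k=o\big(N/(d\log^2N)\big)$, then
$\sup_{|u|=1}\E\ip u{\widehat\theta-\ts-L_N}^2=o(1/N)$.
\end{enumerate}
In both cases $\E|\widehat\theta-\ts|^2=(\tr\Sigma_\ast+o(d))/N$.
\end{corollary}
\begin{proof}
Averaging the expansions of Theorem \ref{th:local} gives
$\widehat\theta-\ts=L_N+\xi'+\zeta'$, where $\E\xi'=0$,
\[
\|\Cov\,\xi'\|\le\frac CN\Big(\frac mn+\frac{n\log\lambda}{m\lambda}\Big),
\qquad \E|\zeta'|^2\le(C/\lambda)^q .
\]
The term $m/n$ accounts for the observations outside the main blocks.

For (i), put $\delta=k(d/n)^{s-1}$, so that $\delta\to0$. Take $q=s$ and $m=\varepsilon n$
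with $\varepsilon=\delta^{1/(4s)}$. Since $n/d\ge\delta^{-1/s}$, we have
$\lambda\ge s^{-2}\varepsilon^{-3}$. Hence $\|\Cov\,\xi'\|=o(1/N)$ and
$\E|\zeta'|^2\le C_s\delta^{3/4}d/N$.

For (ii), take $q=\lceil\log N\rceil+1$. Then $y:=n/(q^2d)\to\infty$. With
$m=ny^{-1/4}$ we get $\lambda=y^{3/4}$, so $\|\Cov\,\xi'\|=o(1/N)$, and eventually
$\E|\zeta'|^2\le N^{-2}$.
\end{proof}

\begin{remark}
Part (ii) is of interest even for $k=1$. It gives root-$N$, asymptotically linear
estimators of every coordinate of $\ts$ when $d=o(N/\log^2N)$. For generalized
linear models, the jackknife is known to achieve this up to about $d=N^{2/3}$
\cite{Lin}. For least squares a range like ours appears in \cite{CK}.
\end{remark}

\subsection{Robust merging.}

Theorem \ref{th:local} controls the operator norm of the covariance of $\bar\theta$,
and not only its trace. The local estimators can therefore be passed to a robust
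estimator of the mean without losing a power of $d$.

\begin{theorem}\label{th:robust}
Let assumption \ref{ass} hold, and suppose that $2\le q\le s$, $n\ge2C_0q^2d$,
$t\ge1$ and $\alpha+t/k\le c$. There is a one-round protocol with $B\le Cd\log N$
bits such that, under any $\alpha$-corruption, with probability at least $1-e^{-t}$,
\[
|\widehat\theta-\ts|\le C\left(\sqrt{\frac{d+t}N}+\sqrt{\frac\alpha n}
+\Big(\frac{Cq^2d}{n}\Big)^{q/2}\right).
\]
\end{theorem}
\begin{proof}See section \ref{pf:robust}.\end{proof}

When $s=\infty$, the choice $q=\lfloor c\sqrt{n/d}\rfloor$ bounds the last term by
$Ce^{-c\sqrt{n/d}}$. It is negligible once $n\ge Cd\log^2N$. The server then has
sub-Gaussian deviations at the scale of the full sample, although the data may be
heavy-tailed.

\subsection{Examples: logistic regression, least squares and maximum likelihood.}

Let $X=(x,y)$ with $x\in\R^d$ and $y\in\{0,1\}$, and let
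$\psi(\theta,X)=(g(\ip\theta x)-y)x$ with $g(z)=1/(1+e^{-z})$. The logistic model
need not be correct. Suppose that $|\ts|\le1$ and that, for all unit vectors $u$ and
all $p\ge2$,
\[
\E\ip ux^2\ge1/\kappa,\qquad(\E|\ip ux|^p)^{1/p}\le\kappa\sqrt p.
\]
Then assumption \ref{ass} holds with $s=\infty$ and $K=K(\kappa)$. Indeed, $|g|\le1$
on the strip $|\mathrm{Im}\,z|\le\pi/2$, so $|g^{(j)}|\le j!$ on $\R$. By H\"older's
inequality the left side of (b) is at most $j!\,(\kappa\sqrt{2j+2})^{j+1}$. For (a),
choose $A=A(\kappa)$ such that
$\E\ip vx^2\mathbf 1\{|\ip\theta x|>A\}\le1/(2\kappa)$ for all unit $v$ and all
$\theta\in\Theta$. Then $\ip v{DF(\theta)v}\ge g'(A)/(2\kappa)$.

For least squares, $\psi(\theta,X)=(\ip\theta x-y)x$. Here $s=\infty$ requires only
$|\ts|\le1$, $\E\ip ux^2\ge1/\kappa$, $\E\ip ux^4\le\kappa$ and $\E y^4\le\kappa$.
Other bounds on $|\ts|$ are handled by rescaling.

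If $\psi$ is the negative score of a regular, correctly specified model that
satisfies assumption \ref{ass}, then $\Sigma_\ast$ is the inverse Fisher
information. Corollary \ref{cor:eff} then gives a distributed estimator that attains
the Cram\'er--Rao bound asymptotically.

\section{Lower bounds.}\label{sec:lower}

No messages are corrupted in this section.

\subsection{Finite smoothness.}

\begin{theorem}\label{th:bump}
Let $2\le s<\infty$ and $d,n,k,B\ge1$. There is a strongly convex loss with the
following property. For every one-round protocol with $B$ bits, some $P$ satisfies
assumption \ref{ass} with $K=4$ and
\[
\mathbb P\left(|\widehat\theta-\ts|\ge
c_s\min\Big(1,\frac dn\Big)^{s/2}(kB)^{-3s/d}\right)\ge\frac14 .
\]
\end{theorem}
\begin{proof}See section \ref{pf:bump}.\end{proof}

The factor $(kB)^{-3s/d}$ is at least $e^{-3s}$ when $kB\le e^d$. In the
construction, the gradient noise is Gaussian and the derivatives of $\psi$ of orders
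$1$ to $s$ are bounded. Stronger moment assumptions therefore do not remove the
barrier.

\subsection{Linear regression.}

A bound that allows exponentially long messages needs exponentially long
observations, since otherwise the machines could forward their data. The next result
shows that the limit $N/d$ is present in an ordinary model. Let $\mathcal G$ be the
set of centered Gaussian laws of $(x,y)\in\R^d\times\R$ such that $\Var(y)\le1$, the
eigenvalues of $\Cov(x)$ lie in $[1/4,4]$, and the regression vector satisfies
$|\ts|\le1$. These laws satisfy assumption \ref{ass} with $s=\infty$ and an absolute
constant $K$.

\begin{theorem}\label{th:reg}
There are absolute constants $c,d_0>0$ such that, for $N\ge d\ge d_0$, every
one-round protocol with $B$ bits satisfies
\[
\sup_{P\in\mathcal G}\E|\widehat\theta-\ts|^2\ge
c\,\frac dN\,\min\left\{\frac{nd}{B+n^2},\ \sqrt{\frac Nd}\right\}.
\]
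\end{theorem}
\begin{proof}See section \ref{pf:reg}.\end{proof}

Suppose that $N/d\to\infty$. If $n\ge2d+2$, the average of the local least squares
estimators has risk $O(d/N)$ on $\mathcal G$. If $n=o(d)$, Theorem \ref{th:reg} shows
that this risk requires $B\gtrsim nd$, that is, a constant number of bits for each
entry of the local design matrix.

\section{Proofs.}\label{sec:proofs}

\subsection{Preliminaries.}

The following result is due to Lugosi and Mendelson \cite{LM}. A polynomial-time
version is given in \cite{DKP}.

\begin{fact}\label{fact:mean}
There are absolute constants $c,C$ such that, for $t\ge1$ and $\alpha+t/k\le c$, there
is an estimator with the following property. Suppose that $k$ i.i.d.\ vectors have
mean $\mu$ and covariance $\Sigma$, and that an adversary who sees them replaces at
most $\alpha k$. Then, with probability at least $1-e^{-t}$, the estimator is within
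\[
C\Big(\sqrt{\tr\Sigma/k}+\sqrt{\|\Sigma\|(t/k+\alpha)}\Big)
\]
of $\mu$.
\end{fact}

\begin{fact}\label{fact:bits}
If $G$ is a standard Gaussian vector and $Y$ takes at most $2^B$ values, then
$\E\,|\E[G\mid Y]|^2\le2B\log2$.
\end{fact}

To see this, note that Jensen's inequality gives
$\exp\ip w{\E[G\mid E]}\le e^{|w|^2/2}/\mathbb P(E)$ for every event $E$ and vector
$w$. Taking $w=\E[G\mid E]$ yields $|\E[G\mid E]|^2\le2\log(1/\mathbb P(E))$, and the
entropy of $Y$ is at most $B\log2$.

For a random $j$-linear map $A:(\R^d)^j\to\R^d$, which is a random vector when $j=0$,
let
\[
\sigma^2(A)=\sup\Var\ip u{A[v_1,\dots,v_j]},\qquad
\|A\|_{(D)}^2=\|\E A\|^2+D\,\sigma^2(A).
\]
The supremum is over deterministic unit vectors. The quantity $\|\cdot\|_{(D)}$ is a
seminorm and is nondecreasing in $D$.

\begin{lemma}\label{lem:norm}
If $D\ge d$ and $A,\xi_1,\dots,\xi_j$ are independent, then
\[
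\|A[\xi_1,\dots,\xi_j]\|_{(D)}\le\|A\|_{(D)}\prod_{l=1}^j\|\xi_l\|_{(D)} .
\]
\end{lemma}
\begin{proof}
It suffices to substitute one argument at a time. Let $A'=A[\xi,\cdot,\dots,\cdot]$.
Then $\|\E A'\|\le\|\E A\|\,|\E\xi|$. Conditioning on $\xi$ gives
\[
\sigma^2(A')\le\sigma^2(A)\,\E|\xi|^2+\|\E A\|^2\sigma^2(\xi).
\]
Moreover $\E|\xi|^2\le|\E\xi|^2+d\sigma^2(\xi)\le\|\xi\|_{(D)}^2$. Therefore
\[
\|A'\|_{(D)}^2\le\|\E A\|^2\big(|\E\xi|^2+D\sigma^2(\xi)\big)
+D\sigma^2(A)\|\xi\|_{(D)}^2=\|A\|_{(D)}^2\|\xi\|_{(D)}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tree}
Let $a_i\ge0$ satisfy $a_1\le a$ and
$a_i\le\sum_{j=2}^iA^{j-1}\sum_{i_1+\dots+i_j=i}a_{i_1}\cdots a_{i_j}$ for
$2\le i\le i_0$. Then $a_i\le a(16Aa)^{i-1}$ for $i\le i_0$.
\end{lemma}
\begin{proof}
Unrolling the recursion bounds $a_i$ by a sum over rooted plane trees with $i$ leaves
in which every internal vertex has at least two children. Each tree contributes
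$A^{i-1}a^i$. Such a tree has at most $2i-2$ edges, so the Catalan bound shows that
there are at most $16^{i-1}$ of them.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}.}\label{pf:local}

\emph{(a) The pilot.}
Let $e_l=\E|\vartheta_l-\ts|^2$ in \eqref{eq:sgd}. Assumption \ref{ass} gives
$\E|\psi(\theta,X)|^2\le K^2d$ and $\ip{\theta-\ts}{F(\theta)}\ge|\theta-\ts|^2/K$.
Hence
\[
e_{l+1}\le(1-2/l)e_l+K^4d/l^2 .
\]
Since $e_2\le9$, induction yields $e_l\le Cd/l$. Each run therefore has mean squared
error at most $V=Cqd/m=C/(q\lambda)$.

Put $r=|\theta_0-\ts|$. If more than half of the runs end within distance $y$ of
$\ts$, the selected ball has radius at most $2y$ and contains one of them. In that
case $r\le3y$. By Chebyshev's inequality and independence,
$\mathbb P(r>3y)\le2^{4q}(V/y^2)^{2q}$. Integration gives
\begin{equation}\label{eq:pilot}
(\E r^{2q})^{1/(2q)}\le C(q\lambda)^{-1/2}.
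\end{equation}

\smallskip\noindent\emph{(b) Bounds given the pilot.}
In this step and the next, all expectations are conditional on $\theta_0$. Let
$T_j=D^jF(\theta_0)/j!$ and $H=T_1$. Then $\E\widehat T_j(I)=T_j$, and
\begin{equation}\label{eq:T}
|T_0|\le K^2r,\qquad\|T_j\|\le K^{j+1}\sqrt{j!},\qquad
\sigma^2(\widehat T_j(I))\le K^{2j+2}j!/|I|.
\end{equation}
Also $\|H^{-1}\|\le K$ and $\|\Id-\eta H\|^2\le1-2\eta/K+\eta^2K^4=1-K^{-6}$.

Set $\rho^2=1-K^{-6}/2$. The choice of $\tau$ gives $\rho^\tau\le\lambda^{-q/2}$.
Every batch used in any $\widehat R$ has size
\[
b\ge\frac{cm}{q\tau}\ge\frac{c\,d\lambda}{\log\lambda}\ge2d,
\]
provided that $C_0$ is large. By \eqref{eq:T}, each factor in $\widehat R$ satisfies
$\|\Id-\eta\widehat T_1(J_l)\|_{(b/2)}\le\rho$. Lemma \ref{lem:norm} and the triangle
inequality then give $\|\widehat Rv\|_{(b/2)}\le\eta|v|/(1-\rho)$ for every fixed $v$.
Consequently
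\begin{equation}\label{eq:R}
\|\widehat R\|_{(d)}\le C,\qquad\sigma^2(\widehat R)\le C/b,\qquad
R:=\E\widehat R=H^{-1}\big(\Id-(\Id-\eta H)^\tau\big).
\end{equation}
The matrix $R$ is the same for all blocks.

The half-blocks of $I_3$ have size at least $cm/q\ge d$. Hence
\[
\|\widehat\Delta_1\|_{(d)}\le a:=C\big(r+(q\lambda)^{-1/2}\big).
\]
Since $j!\le j^{j-1}$, we also have
$\|\widehat R\|_{(d)}\|\widehat T_j\|_{(d)}\le(C\sqrt i)^{j-1}$ for $2\le j\le i$. The
factors in each term of \eqref{eq:rec} are independent, and the law of
$\widehat\Delta_i$ does not depend on which blocks it uses. Lemmas \ref{lem:norm} and
\ref{lem:tree} yield
\begin{equation}\label{eq:Di}
\|\widehat\Delta_i\|_{(d)}\le a\,(C\sqrt i\,a)^{i-1},\qquad1\le i<q.
\end{equation}

\smallskip\noindent\emph{(c) The bias.}
Define $\Delta_1=-RT_0$ and, for every $i\ge2$,
\[
\Delta_i=-R\sum_{j=2}^{\min(i,q-1)}\ \sum_{i_1+\dots+i_j=i}
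T_j[\Delta_{i_1},\dots,\Delta_{i_j}].
\]
By independence, $\E\widehat\Delta_i=\Delta_i$ for $i<q$. Thus
\[
\zeta:=\E[\bar\theta\mid\theta_0]-\ts=\theta_0+\sum_{i<q}\Delta_i-\ts .
\]
Only indices $j<q$ occur in the recursion, so Lemma \ref{lem:tree} gives
$|\Delta_i|\le Cr(C\sqrt q\,r)^{i-1}$ for all $i\ge1$. We claim that
\begin{equation}\label{eq:bias}
|\zeta|\le C\rho^\tau+(C\sqrt q\,r)^q .
\end{equation}
Let $c_1$ be a small constant. If $\sqrt q\,r\ge c_1$, then $r$ and each $|\Delta_i|$
with $i<q$ are at most $(C\sqrt q\,r)^q$, and \eqref{eq:bias} follows.

Suppose now that $\sqrt q\,r<c_1$. The series $\Delta=\sum_{i\ge1}\Delta_i$ converges
absolutely, and
\[
|\Delta|\le Cr,\qquad\sum_{i\ge q}|\Delta_i|\le(C\sqrt q\,r)^q,\qquad
\theta_0+\Delta\in\Theta .
\]
Summing the recursion shows that $\Delta=-RS$, where
\[
S=T_0+\sum_{j=2}^{q-1}T_j[\Delta,\dots,\Delta],\qquad|S|\le C.
\]
The Taylor polynomial of degree $q-1$ of $F$ at $\theta_0$ therefore takes the value
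\[
S+H\Delta=(\Id-\eta H)^\tau S
\]
at $\theta_0+\Delta$. Adding the Taylor remainder, we obtain
\[
|F(\theta_0+\Delta)|\le C\rho^\tau+K^{q+1}\sqrt{q!}\,|\Delta|^q .
\]
Assumption \ref{ass}(a) gives $|\theta_0+\Delta-\ts|\le K|F(\theta_0+\Delta)|$, which
proves \eqref{eq:bias}. Taking the $L^2$ norm over $\theta_0$ and using
\eqref{eq:pilot}, we get $(\E|\zeta|^2)^{1/2}\le(C/\lambda)^{q/2}$.

\smallskip\noindent\emph{(d) The variance.}
We have $\xi=\bar\theta-\ts-L(I_0)-\zeta=\xi_1+\xi_2+\xi_3$, where
\[
\xi_1=-(\widehat R(I_2)-R)\widehat T_0(I_0),\quad
\xi_2=-R(\widehat T_0(I_0)-T_0)-L(I_0),\quad
\xi_3=\sum_{i=2}^{q-1}(\widehat\Delta_i-\Delta_i).
\]
Each term has mean zero given $\theta_0$. Fix a unit vector $u$.

The batches of $I_2$ have size $b\ge cm/(q\log\lambda)$. By \eqref{eq:R},
\eqref{eq:T} and \eqref{eq:pilot},
\[
\E\ip u{\xi_1}^2\le\frac Cb\,\E|\widehat T_0(I_0)|^2
\le\frac{Cq\log\lambda}m\Big(\E r^2+\frac dn\Big)\le\frac{C\log\lambda}{\lambda m}.
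\]

Given $\theta_0$, the vector $\xi_2$ is the centered average over $I_0$ of
$H_\ast^{-1}\psi(\ts,X)-R\psi(\theta_0,X)$. We have
$\|R-H_\ast^{-1}\|\le C(r+\rho^\tau)$. Assumption \ref{ass}(b) with $j=1$ bounds the
$L^2$ norm of every unit projection of $\psi(\theta_0,X)-\psi(\ts,X)$ by $K^2r$. Hence
\[
\E\ip u{\xi_2}^2\le\frac Cn\big(\E r^2+\lambda^{-q}\big)\le\frac C{\lambda m}.
\]

Finally, \eqref{eq:Di} and \eqref{eq:pilot} give
\[
\big(\E\ip u{\xi_3}^2\big)^{1/2}
\le\frac1{\sqrt d}\sum_{i=2}^{q-1}(C\sqrt i)^{i-1}\Big(\frac C{\sqrt{q\lambda}}\Big)^{i}
\le\frac C{q\lambda\sqrt d}\sum_{i\ge2}\sqrt i\,\Big(\frac C{\sqrt\lambda}\Big)^{i-2}
\le\frac C{q\lambda\sqrt d}.
\]
The square of the last expression is $C/(\lambda m)$. The three bounds together prove
the theorem.\qed

\subsection{Proof of Theorem \ref{th:robust}.}\label{pf:robust}

Take $m=n/2$ and put $\beta=(Cq^2d/n)^{q/2}$. We have $\beta\le1$ if $C_0$ is large.
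Theorem \ref{th:local} gives
\begin{equation}\label{eq:mom}
|\E\bar\theta-\ts|\le\beta,\quad
\sup_{|u|=1}\E\ip u{\bar\theta-\ts}^2\le C\Big(\frac1n+\beta^2\Big),\quad
\E|\bar\theta-\ts|^2\le C\Big(\frac dn+\beta^2\Big).
\end{equation}
Each machine rounds $\bar\theta\,\mathbf 1\{|\bar\theta|\le N\}$ to the grid
$N^{-2}\mathbb Z^d$ and sends the result, which takes $O(d\log N)$ bits. Since
$\E|\bar\theta|^2\le C$, we have $\mathbb P(|\bar\theta|>N)\le C/N^2$ and
$\E|\bar\theta|\mathbf 1\{|\bar\theta|>N\}\le C/N$. The rounding error is at most $1/N$.
The messages are therefore i.i.d.\ and satisfy \eqref{eq:mom} with $\beta+C/N$ in place
of $\beta$.

The server applies the estimator of Fact \ref{fact:mean}. With probability at least
$1-e^{-t}$, its distance from $\ts$ is at most a constant times
\[
\beta+\frac1N+\sqrt{\frac{d/n+\beta^2}k}
+\sqrt{\Big(\frac1n+\beta^2\Big)\Big(\fr tk+\alpha\Big)} .
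\]
This implies the claim.\qed

\subsection{Proof of Theorem \ref{th:bump}.}\label{pf:bump}

We place many bumps in a ball that a single machine cannot resolve. The parameter
depends on the sign of one bump, and no machine knows which one.

\smallskip\noindent\emph{(a) The model.}
Put
\[
r_0=\min\big(1/2,\sqrt{d/n}\big),\qquad h=\frac{r_0}{2\cdot10^4\,(kB)^{3/d}} .
\]
Let $\mu_1,\dots,\mu_M$ be a maximal $2h$-separated subset of the ball of radius $r_0$.
Comparing volumes gives $M\ge(r_0/2h)^d=10^{4d}(kB)^3$.

Fix a smooth function $\chi$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1,\infty)$,
and set $\phi(\theta)=\ip\theta{e_1}\chi(|\theta|^2)$. The norms $\|D^j\phi\|$,
$j\le s+1$, are bounded by a constant that depends only on $s$. Indeed, evaluating
$D^j\phi(\theta)$ at $j$ vectors involves only a subspace of dimension at most $j+2$.
Choose $\gamma=\gamma_s\le1/2$ with $\gamma\|D^j\phi\|\le1/2$ for $j\le s+1$.

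An observation is a pair $(z,\omega)\in\R^d\times\{-1,1\}^M$, and the loss is
\[
\ell(\theta;z,\omega)=\frac12|\theta-z|^2
+\gamma h^{s+1}\sum_{i=1}^M\omega_i\,\phi\Big(\frac{\theta-\mu_i}h\Big).
\]
Under $P_{a,\omega}$, the first component is $N(\mu_a,\Id)$ and the second is the
constant $\omega$. The bumps have disjoint interiors of support. The derivatives of
orders $1,\dots,s+1$ of the second term in $\ell$ thus have norm at most $1/2$. It
follows that $\ell$ is strongly convex and that $\psi=\nabla\ell$ satisfies assumption
\ref{ass} with $K=4$. Within distance $h/2$ of $\mu_a$ the bump is linear, so
\[
\ts=\mu_a-\gamma h^s\omega_ae_1 .
\]
Suppose that some protocol has error less than $\gamma h^s$ with probability at least
$3/4$ under every $P_{a,\omega}$. Then the sign of $\ip{\mu_a-\widehat\theta}{e_1}$
equals $\omega_a$ with probability at least $3/4$. We will use the protocol to compress
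$\omega$, and so reach a contradiction.

\smallskip\noindent\emph{(b) One table serves all indices.}
Let $Q=N(0,\Id)^{\otimes n}$, $Q_a=N(\mu_a,\Id)^{\otimes n}$ and $w_a=dQ_a/dQ$. Then
$\E_Qw_a^2=e^{n|\mu_a|^2}\le e^d$. Set
\[
A=20ke^d,\qquad L=\lceil2A\log(20k)\rceil\le123\,k^2e^d .
\]
Draw $U$ and independent samples $Z_{j,l}\sim Q$ for $j\le k$ and $l\le L$. Record the
message that machine $j$ would send on the data $(Z_{j,l},\omega)$ with randomness $U$.
The resulting table has $kLB$ bits.

Given $a$, a decoder accepts each $Z_{j,l}$ independently with probability
$\min(1,w_a(Z_{j,l})/A)$. For each $j$ it reads the table entry of the first accepted
sample. Markov's inequality gives $Q_a(w_a>A)\le e^d/A=1/(20k)$, so that
\[
\E_Q\min(w_a,A)\ge1-\frac1{20k}.
\]
Thus an accepted sample has a law within $1/(20k)$ of $Q_a$ in total variation. Also,
machine $j$ has no accepted sample with probability at most $e^{-L/(2A)}\le1/(20k)$.

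The choices are independent across machines and independent of $U$. Hence the $k$
messages read by the decoder, together with $U$, are within $1/10$ in total variation
of a run of the protocol under $P_{a,\omega}$. By imitating the server, the decoder
recovers $\omega_a$ with probability at least $0.65$.

\smallskip\noindent\emph{(c) Counting bits.}
Let $\omega$ be uniform on $\{-1,1\}^M$. Let $\mathcal V$ collect $U$, the samples
$Z_{j,l}$ and the coins of the decoder, all of which are independent of $\omega$. We
measure information in bits and write $h_2$ for the binary entropy. The coordinates of
$\omega$ are independent, so Fano's inequality gives
\[
kLB\ge I(\omega;\text{table}\mid\mathcal V)
\ge\sum_{a=1}^MI(\omega_a;\text{table}\mid\mathcal V)
\ge M\big(1-h_2(0.35)\big)\ge\frac M{16}.
\]
Thus $M\le2000\,(kB)^3e^d$, which contradicts $M\ge10^{4d}(kB)^3$. The error is
therefore at least $\gamma h^s$ with probability at least $1/4$ under some
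$P_{a,\omega}$.\qed

\subsection{Proof of Theorem \ref{th:reg}.}\label{pf:reg}

\emph{(a) The model.}
Let $p=\lfloor d/2\rfloor$. If $d$ is odd, we append an independent standard normal
covariate. For $u,v\in\R^p$, take independent $w,g\sim N(0,\Id_p)$ and $e\sim N(0,1)$,
and set
\[
y=\ip vw+e,\qquad a=e-\ip vw,\qquad z=au+g,\qquad x=(w,z).
\]
Since $z+u\ip vw=ue+g$, we have
\[
\E[y\mid x]=\ip vw+\frac{\ip u{z+u\ip vw}}{1+|u|^2}.
\]
The coefficient of $z$ is therefore $\Psi(u)=u/(1+|u|^2)$.

Suppose that $|u|\le1/2$ and $|v|\le2$. The vector $x$ is the image of $(w,ue+g)$ under a
block triangular map with identity diagonal blocks and off-diagonal block $-uv^T$ of norm
at most $1$. It follows that the eigenvalues of $\Cov(x)$ lie in $[1/4,4]$. The regression
vector has norm at most $3$, so the law of $(x,y/3)$ belongs to $\mathcal G$. On the ball
$|u|\le1/2$, the Jacobian of $\Psi$ is symmetric with eigenvalues at least $0.48$. Hence
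$|\Psi(u)-\Psi(u')|\ge0.48|u-u'|$ there.

Take independent priors $v\sim N(0,\Id_p/p)$ and $u\sim N(0,\varepsilon^2\Id_p/p)$, where
\[
\varepsilon^2=\frac1{16}\min\left\{\frac{p^2}{k(B+n^2)},\ \sqrt{\frac pN}\right\}
\le\frac1{16}.
\]
Let $\widehat u$ be a point of the ball $|u|\le2\varepsilon$ for which $\Psi(\widehat u)/3$
is closest to the corresponding block of $\widehat\theta$. On the event
$\{|u|\le2\varepsilon,\ |v|\le2\}$ we have $|\widehat u-u|\le C|\widehat\theta-\ts|$. The
complement has probability $O(1/p)$. By the Cauchy--Schwarz inequality, it contributes at
most $\varepsilon^2/4$ to $\E|\widehat u-u|^2$ when $d_0$ is large. It is thus enough to
prove that
\begin{equation}\label{eq:goal}
\E|\widehat u-u|^2\ge\varepsilon^2/2 .
\end{equation}

\smallskip\noindent\emph{(b) Reduction to Fisher information.}
Write the data of one machine as $W\in\R^{n\times p}$, $\mathbf y\in\R^n$ and
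$Z=\mathbf au^T+G$. Here $\mathbf a=\mathbf y-2Wv$, and $G$ has independent standard normal
entries. Reveal $v$, $U$ and the pairs $(W,\mathbf y)$ of all machines to the server. Their
joint law does not depend on $u$. The score for $u$ contributed by the message $Y$ of this
machine is
\[
S=\E\big[G^T\mathbf a\mid Y,W,\mathbf y,u,v,U\big].
\]
Given $(u,v,U)$, the scores $S_1,\dots,S_k$ of the machines are independent and centered.
Integration by parts in $u$ gives
$\E\ip{\widehat u-u}{\sum_jS_j-pu/\varepsilon^2}=p$. The Cauchy--Schwarz inequality then
yields the van Trees bound
\begin{equation}\label{eq:vt}
\E|\widehat u-u|^2\ge\frac{p^2}{p^2/\varepsilon^2+\sum_j\E|S_j|^2}.
\end{equation}

\smallskip\noindent\emph{(c) The information in one message.}
Fix $u\ne0$, and use coordinates in which $u=|u|e_1$. Write $G=(G_1,\widetilde G)$, where
$G_1$ is the first column. Then $Z=(Z_1,\widetilde G)$ with $Z_1=|u|\mathbf a+G_1$. The first
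coordinate of $S$ has second moment at most $\E|\mathbf a|^2=2n$.

For the other coordinates, put $\mathcal D=(W,\mathbf y,Z_1,U)$. The matrix $\widetilde G$ is
independent of $(\mathcal D,v)$, and $Y$ is a function of $(\mathcal D,\widetilde G)$. Hence
\[
\E[\widetilde G^T\mathbf a\mid Y,\mathcal D,v]=\Gamma^T\mathbf a,\qquad
\Gamma:=\E[\widetilde G\mid Y,\mathcal D],
\]
and $\Gamma$ and $\mathbf a$ are independent given $\mathcal D$. Jensen's inequality and Fact
\ref{fact:bits} give
\[
\E[\Gamma\Gamma^T\mid\mathcal D]\preceq p\,\Id_n,\qquad
\E[\|\Gamma\|_{\rm F}^2\mid\mathcal D]\le2B\log2 .
\]
With $\bar{\mathbf a}=\E[\mathbf a\mid\mathcal D]$, we conclude that
\begin{equation}\label{eq:S}
\E|S|^2\le2n+p\,\E|\bar{\mathbf a}|^2+2B\log2\cdot\E\|\Cov(\mathbf a\mid\mathcal D)\| .
\end{equation}

It remains to show that a machine can hardly predict $\mathbf a$. Let $\mathcal K=WW^T/p$.
Given $W$, we have $Wv\sim N(0,\mathcal K)$ and $\mathbf y\sim N(0,\Id+\mathcal K)$. Given
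$(W,\mathbf y)$, the vector $\mathbf a$ is therefore Gaussian, with mean and covariance
\[
\mathbf a_0=(\Id-\mathcal K)(\Id+\mathcal K)^{-1}\mathbf y,\qquad
\Omega=4\mathcal K(\Id+\mathcal K)^{-1}\preceq4\,\Id .
\]
In particular,
\[
\E|\mathbf a_0|^2=\E\,\tr\big[(\Id-\mathcal K)^2(\Id+\mathcal K)^{-1}\big]
\le\E\|\Id-\mathcal K\|_{\rm F}^2=\frac{n(n+1)}p .
\]
Observing $Z_1$ as well changes the covariance to
$\Omega'=\Omega(\Id+|u|^2\Omega)^{-1}\preceq4\,\Id$. It increases the expected squared norm of
the conditional mean by $\E\,\tr(\Omega-\Omega')\le16n|u|^2$. Substituting in \eqref{eq:S} and
averaging over $u$, we get
\[
\E|S|^2\le6(B+n^2)+16np\,\varepsilon^2 .
\]
By the choice of $\varepsilon$, this gives $\sum_j\E|S_j|^2\le p^2/\varepsilon^2$. Now
\eqref{eq:vt} implies \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{th:main}.}\label{pf:main}

The upper bound is Theorem \ref{th:robust} with $q=s$. If $n<2C_0s^2d$, or if that bound
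exceeds $1$, we use $\widehat\theta=0$ instead.

For the lower bound we treat the three terms separately. Theorem \ref{th:bump} gives the
third, because $kB\le e^d$ and $e^{-t}<1/4$. For the other two, take $\psi(\theta,x)=\theta-x$.
The Gaussian location model with $|\ts|\le1$ satisfies assumption \ref{ass}. In this model the
classical lower bound $c\min(1,\sqrt{(d+t)/N})$ holds even if the whole sample is available.

Finally, let $\alpha>0$ and $\pi=\alpha/(4n)$. Let $P_0$ be the point mass at $0$, and let
$P_1$ put mass $\pi$ at $\pi^{-1/2}e_1$ and the remaining mass at $0$. Both laws satisfy
assumption \ref{ass}, and their means differ by $\sqrt\pi$. Under $P_1$, Markov's inequality
shows that with probability at least $3/4$ at most $\alpha k$ machines see a nonzero
observation. On this event the adversary replaces their messages by the ones they would have
sent on zero data. The server then receives the same input as under $P_0$. Since
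$1/4+2e^{-t}<1$, it follows that $\mathfrak R\ge\sqrt\pi/2=\frac14\sqrt{\alpha/n}$.\qed

\begin{thebibliography}{99}\small
\bibitem{ABH} N. Agarwal, B. Bullins and E. Hazan (2017). Second-order stochastic optimization for machine learning in linear time. \emph{J. Mach. Learn. Res.} 18.
\bibitem{AS} Y. Arjevani and O. Shamir (2015). Communication complexity of distributed convex learning and optimization. \emph{NeurIPS}.
\bibitem{BHO} L. P. Barnes, Y. Han and A. \"Ozg\"ur (2020). Lower bounds for learning distributions under communication constraints via Fisher information. \emph{J. Mach. Learn. Res.} 21.
\bibitem{Battey} H. Battey, J. Fan, H. Liu, J. Lu and Z. Zhu (2018). Distributed testing and estimation under sparse high dimensional models. \emph{Ann. Statist.} 46.
\bibitem{Brav} M. Braverman, A. Garg, T. Ma, H. L. Nguyen and D. P. Woodruff (2016). Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}.
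\bibitem{CK} W. Chang and A. K. Kuchibhotla (2026). Sharp debiasing for smooth functional estimation in Banach spaces. Preprint.
\bibitem{DM} M. Derezi\'nski and M. W. Mahoney (2019). Distributed estimation of the inverse Hessian by determinantal averaging. \emph{NeurIPS}.
\bibitem{DKP} I. Diakonikolas, D. M. Kane and A. Pensia (2020). Outlier robust mean estimation with subgaussian rates via stability. \emph{NeurIPS}.
\bibitem{FGW} J. Fan, Y. Guo and K. Wang (2023). Communication-efficient accurate statistical estimation. \emph{J. Amer. Statist. Assoc.} 118.
\bibitem{GL} R. D. Gill and B. Y. Levit (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.
\bibitem{JLY} M. I. Jordan, J. D. Lee and Y. Yang (2019). Communication-efficient distributed statistical inference. \emph{J. Amer. Statist. Assoc.} 114.
\bibitem{KT} J. Katz and L. Trevisan (2000). On the efficiency of local decoding procedures for error-correcting codes. \emph{STOC}.
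\bibitem{KL} V. Koltchinskii and M. Li (2023). Functional estimation in high-dimensional and infinite-dimensional models. Preprint.
\bibitem{KZ} V. Koltchinskii and M. Zhilova (2021). Efficient estimation of smooth functionals in Gaussian shift models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57.
\bibitem{Lin} L. Lin, F. Su, W. Mou, P. Ding and M. J. Wainwright (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. Preprint.
\bibitem{Ling} Z. Ling (2026). The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.
\bibitem{LI} Q. Liu and A. Ihler (2014). Distributed estimation, information loss and exponential families. \emph{NeurIPS}.
\bibitem{LM} G. Lugosi and S. Mendelson (2021). Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.} 49.
\bibitem{MS} S. Minsker and N. Strawn (2017). Distributed statistical estimation and rates of convergence in normal approximation. arXiv:1704.02658.
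\bibitem{Nem} A. Nemirovski (2000). Topics in non-parametric statistics. \emph{Lecture Notes in Math.} 1738.
\bibitem{NY} A. Nemirovski and D. Yudin (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.
\bibitem{Robins} J. Robins, L. Li, E. Tchetgen and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2.
\bibitem{RN} J. D. Rosenblatt and B. Nadler (2016). On the optimality of averaging in distributed statistical learning. \emph{Inf. Inference} 5.
\bibitem{SSG} S. Salehkaleybar, A. Sharifnassab and S. J. Golestani (2021). One-shot federated learning: theoretical limits and algorithms to achieve them. \emph{J. Mach. Learn. Res.} 22.
\bibitem{Yin} D. Yin, Y. Chen, K. Ramchandran and P. Bartlett (2018). Byzantine-robust distributed learning: towards optimal statistical rates. \emph{ICML}.
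\bibitem{ZDJW} Y. Zhang, J. C. Duchi, M. I. Jordan and M. J. Wainwright (2013). Information-theoretic lower bounds for distributed statistical estimation with communication constraints. \emph{NeurIPS}.
\bibitem{ZDW} Y. Zhang, J. C. Duchi and M. J. Wainwright (2013). Communication-efficient algorithms for statistical optimization. \emph{J. Mach. Learn. Res.} 14.
\end{thebibliography}

\end{document}
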